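# A short proof of the limit theorem for isotonic discrepancy statistics under short- and long-range dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagchi, Banerjee and Stoev found the joint limit law of two statistics that compare the constrained and unconstrained isotonic fits of a trend observed with dependent noise. They also found the limit law of the ratio of the two. We give a short proof of both results. Each statistic equals an explicit integral of two one-sided maxima of the cumulative sum diagram, so it is enough to show that these maxima converge. No convergence of convex minorants or of their slopes is needed. The same identity shows that, under short-range dependence, the limit of the ratio has an atom at 1. This answers a question left open by those authors.

## 1. Introduction

### 1.1 The theorem

We observe $Y_i=m(i/n)+\epsilon_i$ for $1\le i\le n$. The function $m:[0,1]\to\mathbb R$ is nondecreasing, and it is differentiable at $t_0\in(0,1)$ with $b:=m'(t_0)/2>0$. Put $\theta_0=m(t_0)$ and $l=\lfloor nt_0\rfloor$.

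Let $\hat m$ be the least squares fit to $Y$ among nondecreasing vectors. Let $\hat m^0$ be the fit under the further constraint $\hat m^0_l\le\theta_0\le\hat m^0_{l+1}$. The discrepancy statistics are
$$
\mathbb L_n=\sum_i (Y_i-\hat m^0_i)^2-\sum_i(Y_i-\hat m_i)^2,\qquad \mathbb T_n=\sum_i(\hat m_i-\hat m_i^0)^2 .
$$

The errors $(\epsilon_k)_{k\in\mathbb Z}$ are strictly stationary, centred and square integrable. Let $S:\mathbb R\to\mathbb R$ be linear between integers, with $S(0)=0$ and $S(k)-S(k-1)=\epsilon_k$. Put $\sigma_n=\|S(n)\|_2$. There are two regimes.

**Short range ($H=1/2$).** Assume that
$$\sum_n n^{-3/2}\,\|E(S(n)\mid \epsilon_k,\ k\le0)\|_2<\infty.$$
Then $E(S(n)^2\mid\mathcal I)/n$ has an $L^1$ limit $\eta$, where $\mathcal I$ is the invariant $\sigma$-field [11]. Assume that $\eta$ is a constant $\tau^2>0$. It is constant whenever the errors are ergodic. This assumption is implicit in [2], which starts from the Brownian invariance principle and divides by $\tau^2$. Random $\eta$ is covered by the remark in Section 5.

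**Long range ($1/2<H<1$).** Assume that $\epsilon_k=\psi(\xi_k)$, where $(\xi_k)$ is a stationary standard Gaussian sequence with covariances $k^{2H-2}\ell(k)$ and $\ell$ is slowly varying. Assume also that $\eta_1:=E[\xi_0\psi(\xi_0)]\ne0$.

Call a continuous function $f:I\to\mathbb R$ with $f(0)=0$ *admissible* in either of two cases:

- $I$ is a compact interval with $0$ in its interior;
- $I=\mathbb R$ and $f(z)/|z|\to\infty$ as $|z|\to\infty$.

Let $g$, $g_-$ and $g_+$ be the slopes of the greatest convex minorants of $f$ on $I$, on $I\cap(-\infty,0]$ and on $I\cap[0,\infty)$. Put $g^0=g_-\wedge0$ for $z<0$ and $g^0=g_+\vee0$ for $z>0$. Define
$$
L(f)=\int_I\big(g^2-(g^0)^2\big)\,dz,\qquad T(f)=\int_I(g-g^0)^2\,dz .
$$
Finally, let $W$ be standard two-sided fractional Brownian motion of index $H$. Put $G(z)=W(z)+z^2$ and $(\mathbb L,\mathbb T)=(L(G),T(G))$.

**Theorem 1** (Bagchi, Banerjee and Stoev [2, Theorems 4.1, 4.2 and 5.1]). *In either regime, $\mathbb L$ and $\mathbb T$ are almost surely well defined and finite. Suppose that*
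$$
d_n\to0,\qquad nd_n\to\infty,\qquad \frac{\sigma_{\lfloor nd_n\rfloor}}{nd_n^2}\to a\in(0,\infty). \tag{1}
$$
*Then*
$$
\frac{1}{nd_n^3}(\mathbb L_n,\mathbb T_n)\Rightarrow a^2\Big(\frac ab\Big)^{\frac{2H-1}{2-H}}(\mathbb L,\mathbb T). \tag{2}
$$
*Moreover $\mathbb T>0$ almost surely, and $\mathbb L_n/\mathbb T_n\Rightarrow\mathbb L/\mathbb T$, with the convention $0/0=1$.*

In the short-range regime, take $d_n=n^{-1/3}$ and $a=\tau$. Then (2) reads $(n/\sigma_n^2)(\mathbb L_n,\mathbb T_n)\Rightarrow(\mathbb L,\mathbb T)$. In the long-range regime, (1) with $a=|\eta_1|$ is the definition of $d_n$ in [2].

### 1.2 Previous proofs

The limit $\mathbb L$ for $H=1/2$ is due to Banerjee and Wellner [5]. Banerjee [3, 4] treated regression with independent data. Groeneboom and Jongbloed [9] gave a new proof of the Banerjee–Wellner theorem using Lagrange multipliers. Its last step still invokes the joint convergence of the two slope processes from [5].

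For dependent errors, the only proof I know is that of [2] and its two supplements. It has five parts:

1. an approximation of the statistics by integrals of two slope processes;
2. a verification of the hypotheses of the Anevski–Hössjer localisation theorem for convex minorants [1];
3. joint convergence of three minorants, with a separate argument for a moving endpoint, and then convergence of their slopes in $L^2_{\rm loc}$;
4. tightness of the set on which the two fits differ, and boundedness of its counterpart in the limit;
5. path properties of $G$, derived from Borell's inequality, the law of the iterated logarithm for $W$, and the Kim–Pollard uniqueness lemma.

### 1.3 What is new

The new ingredient is a deterministic identity, Lemma 2. It replaces parts 1–4 by the observation that a maximum over a compact interval is continuous in the uniform norm, together with one tail estimate. Part 5 is replaced by a short argument from self-similarity and stationarity of increments. Both regimes are treated at once. We need differentiability of $m$ only at $t_0$, whereas [2] assumes that $m$ is $C^1$ near $t_0$.

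The identity rests on two devices of Groeneboom [6]. One is the *switch relation* between slopes and maximisers. The other is to compute an integral of the estimator along the other axis. To my knowledge, the resulting formulas for $L$ and $T$ are new.

### 1.4 Results used

The proof of Theorem 1 uses basic weak convergence theory and the following three facts. All three are also inputs to [2].

**(F1)** The isotonic fit consists of the slopes of the greatest convex minorant of the cumulative sum diagram [13, Chapter 1]. If all fitted values are required to be $\ge\theta$ (or $\le\theta$), the solution is the maximum (or minimum) of that fit and $\theta$.

To check the second statement, take $\theta=0$ and let $x$ be the isotonic fit to $y$. The vector $y-x^+=(y-x)-x^-$ has nonpositive inner product with every nonnegative nondecreasing vector. It is orthogonal to $x^+$, because $y-x$ sums to zero on each level set of $x$. So $x^+$ is the constrained fit.

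**(F2)** (Peligrad and Utev [11, Theorem 1.1].) In the short-range regime, $\sigma_n^2\sim\tau^2n$ and $E\max_{1\le k\le n}S(k)^2=O(n)$. Also $S(n\,\cdot)/\sigma_n\Rightarrow W$ in $C[0,1]$.

**(F3)** (Taqqu [14].) In the long-range regime, $\sigma_n$ is regularly varying with index $H$, and $S(n\,\cdot)/\sigma_n\Rightarrow W$ in $C[0,1]$.

## 2. The identity

For admissible $f$ and $\lambda\in\mathbb R$, put
$$
A(\lambda)=\max_{z\in I,\ z\ge0}\,(\lambda z-f(z)),\qquad B(\lambda)=\max_{z\in I,\ z\le0}\,(\lambda z-f(z)).
$$
Both functions are finite and convex. The function $A$ is nondecreasing and $B$ is nonincreasing. Also $A-B\to\pm\infty$ as $\lambda\to\pm\infty$, so $A-B$ has a zero.

**Lemma 2.** *Let $s$ be any zero of $A-B$, and put $\alpha=s\wedge0$ and $\beta=s\vee0$. Then*
$$
\begin{aligned}
L(f)&=2\int_\alpha^\beta|A(\lambda)-B(\lambda)|\,d\lambda,\\
T(f)&=2\int_\alpha^\beta\big(A(\lambda)-A(\alpha)+B(\lambda)-B(\beta)\big)\,d\lambda .
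\end{aligned}\tag{3}
$$

*Proof.* Replacing $f(z)$ by $f(-z)$ turns $g(z),\,g^0(z)$ into $-g(-z),\,-g^0(-z)$. It turns $A(\lambda),\,B(\lambda),\,s$ into $B(-\lambda),\,A(-\lambda),\,-s$. Neither side of (3) changes, so we may assume that $s\ge0$.

Let $u(\lambda)\le0\le v(\lambda)$ be maximisers in $B(\lambda)$ and $A(\lambda)$. They are subgradients of $B$ and $A$. Hence they are nondecreasing in $\lambda$, and $u=B'$, $v=A'$ almost everywhere. A maximiser over all of $I$ is $u(\lambda)$ if $\lambda<s$, and $v(\lambda)$ if $\lambda>s$.

Suppose that $x$ maximises $\lambda z-f(z)$ over an interval. Then the line of slope $\lambda$ through $(x,f(x))$ supports the greatest convex minorant of $f$ on that interval. So the minorant has slope $\le\lambda$ to the left of $x$ and slope $\ge\lambda$ to the right of $x$.

Apply this to $I$ and to its two halves. Graphs are null sets in the plane, so for almost every $(z,\lambda)\in I\times\mathbb R$,
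$$
\lambda<g(z)\iff z>\begin{cases}u(\lambda),&\lambda<s,\\ v(\lambda),&\lambda>s,\end{cases}
\qquad
\lambda<g^0(z)\iff z>\begin{cases}u(\lambda),&\lambda<0,\\ v(\lambda),&\lambda>0.\end{cases}
$$
Therefore $g^0\le g$ almost everywhere, and up to a null set the region between their graphs is
$$
\Omega=\{(z,\lambda):\ 0<\lambda<s,\ \ u(\lambda)<z<v(\lambda)\}.
$$

Since $g^2-(g^0)^2=\int_{g^0}^{g}2\lambda\,d\lambda$, Fubini's theorem gives
$$
L(f)=\iint_\Omega2\lambda\,dz\,d\lambda=2\int_0^s\lambda\,(A'-B')\,d\lambda=2\int_0^s(B-A)\,d\lambda .
$$
The last step is an integration by parts, using $A(s)=B(s)$.

Because $u$ and $v$ are nondecreasing, a nonempty vertical section of $\Omega$ is an interval that ends at $s$ if $z>0$ and starts at $0$ if $z<0$. Its squared length $(g-g^0)^2$ is thus the integral over the section of $2(s-\lambda)$ in the first case, and of $2\lambda$ in the second. Fubini's theorem and integration by parts give
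$$
T(f)=2\int_0^s\big((s-\lambda)A'-\lambda B'\big)\,d\lambda=2\int_0^s\big(A-A(0)+B-B(s)\big)\,d\lambda .\qquad\square
$$

**Corollary 3.** *Let $f_n$ and $f$ be admissible, with possibly different domains. If $A_n\to A$ and $B_n\to B$ locally uniformly, then $L(f_n)\to L(f)$ and $T(f_n)\to T(f)$.*

*Proof.* Choose $K>0$ with $(A-B)(-K)<0<(A-B)(K)$. For large $n$, the function $A_n-B_n$ has a zero $s_n\in[-K,K]$. Every subsequence has a further subsequence along which $s_n$ converges, necessarily to a zero $s$ of $A-B$. Along it, the right sides of (3) converge to $L(f)$ and $T(f)$. $\square$

## 3. The noise

Put $M_n=\max_{0\le k\le n}|S(k)|$. In both regimes,
$$
\|M_n\|_2\le C\sigma_n. \tag{4}
$$
In the short-range regime this is part of (F2).

In the long-range regime it follows by the usual doubling argument. Put $M_n'=\max_{0\le k\le n}|S(n+k)-S(n)|$. Then $M_{2n}\le|S(n)|+(M_n^2+M_n'^2)^{1/2}$, so
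$$\|M_{2n}\|_2\le\sigma_n+\sqrt2\,\|M_n\|_2.$$
The ratios $r_j=\|M_{2^j}\|_2/\sigma_{2^j}$ therefore satisfy $r_{j+1}\le(2^{-H}+o(1))(1+\sqrt2\,r_j)$. They are bounded because $H>1/2$. For general $n$, choose $j$ with $n\le2^j<2n$, and use $M_n\le M_{2^j}$ and $\sigma_{2^j}=O(\sigma_n)$.

**Lemma 4.** *For positive integers $N$, put*
$$W_N(z)=\frac{S(Nz)}{\sigma_N},\qquad Z_N=\sup_{z\in\mathbb R}\frac{|W_N(z)|}{1+|z|}.$$
*As $N\to\infty$, we have $W_N\Rightarrow W$ in $C(\mathbb R)$ with the locally uniform topology, and $EZ_N=O(1)$.*

*Proof.* Fix an integer $c\ge1$. By stationarity, $W_N$ has the same law on $[-c,c]$ as $(S(cN+Nz)-S(cN))/\sigma_N$. Apply (F2) or (F3) with sample size $2cN$. This process converges to
$$(2c)^H\Big(W\big(\tfrac12+\tfrac z{2c}\big)-W\big(\tfrac12\big)\Big),$$
which has the law of $W$.

The same representation and (4) give $E\max_{|z|\le c}|W_N(z)|\le2C\sigma_{2cN}/\sigma_N$. Fix $\rho\in(2^H,2)$, so that $\sigma_{2k}\le\rho\sigma_k$ for all large $k$. For large $N$,
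$$
EZ_N\le\sum_{j\ge0}2^{1-j}\,E\max_{|z|\le2^j}|W_N(z)|\le4C\rho\sum_{j\ge0}(\rho/2)^j<\infty.\qquad\square
$$

## 4. Proof of the joint limit

Replacing $d_n$ by $\lfloor nd_n\rfloor/n$ affects neither (1) nor (2), so assume that $N=nd_n$ is an integer. By stationarity, we may also take $Y_i=m(i/n)+\epsilon_{i-l}$.

**Step 1: rescale.** Divide $I_n=[-l/N,(n-l)/N]$ into $n$ cells of length $1/N$. The first $l$ cells lie to the left of $0$, and the endpoints of $I_n$ tend to $\pm\infty$. Let $f_n$ be the continuous function on $I_n$ with $f_n(0)=0$ and slope $(Y_i-\theta_0)/d_n$ on the $i$th cell.

The constrained least squares problem splits into one problem for $i\le l$ and one for $i>l$. So by (F1), the slopes $g$ and $g^0$ associated with $f_n$ equal $(\hat m_i-\theta_0)/d_n$ and $(\hat m^0_i-\theta_0)/d_n$ on the $i$th cell.

Both $\hat m-\theta_0$ and $\hat m^0-\theta_0$ are projections of $Y-\theta_0$ onto convex cones, so each is orthogonal to its residual. Hence $\mathbb L_n=\|\hat m-\theta_0\|^2-\|\hat m^0-\theta_0\|^2$, and we have the exact equality
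$$
\frac1{nd_n^3}(\mathbb L_n,\mathbb T_n)=(L(f_n),T(f_n)). \tag{5}
$$

Moreover $f_n=a_nW_N+D_n$, where $a_n=\sigma_N/(Nd_n)\to a$ and
$$
D_n(z)=\int_0^z\frac{m\big((l+\lceil Nx\rceil)/n\big)-\theta_0}{d_n}\,dx .
$$
The function $D_n$ is convex because $m$ is nondecreasing. The argument of $m$ is $t_0+d_n(x+O(1/N))$, so $D_n(z)\to bz^2$ locally uniformly.

**Step 2: pass to the limit.** By Lemma 4, the pairs $(W_N,Z_N)$ are tight. It is enough to prove that every subsequence has a further subsequence along which (2) holds. By the theorems of Prokhorov and Skorokhod, we may therefore assume that, almost surely, $W_N\to W$ locally uniformly and $Z_N$ converges.

Fix such an outcome. There is a finite $\kappa$ with $|a_nW_N(z)|\le\kappa(1+|z|)$ for all $z$ and all large $n$. The same bound holds for $aW$. Hence $f(z)=aW(z)+bz^2$ and $G$ are admissible, and Lemma 2 shows that $\mathbb L$ and $\mathbb T$ are finite. Also $f_n\to f$ locally uniformly.

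Given $K>0$, choose $c\ge1$ with $bc/2-2\kappa\ge K$. For large $n$ we have $D_n(\pm c)\ge bc^2/2$. Convexity and $D_n(0)=0$ then give $D_n(z)\ge bc|z|/2$ for $|z|\ge c$. Thus
$$
f_n(z)\ge K|z|\quad\text{and}\quad f(z)\ge K|z|\qquad\text{for }|z|\ge c,
$$
each on its own domain.

So for $|\lambda|\le K$, a point with $|z|\ge c$ does no better than $z=0$ in any of the maxima defining $A_n$, $B_n$, $A$ and $B$. Consequently
$$
\sup_{|\lambda|\le K}\big(|A_n(\lambda)-A(\lambda)|\vee|B_n(\lambda)-B(\lambda)|\big)\le\sup_{|z|\le c}|f_n(z)-f(z)|\to0 .
$$
By Corollary 3, $(L(f_n),T(f_n))\to(L(f),T(f))$.

**Step 3: identify the constant.** Put $q=(a/b)^{1/(2-H)}$ and $p=aq^H=bq^2$. By self-similarity, as processes in $z$,
$$
aW(z)+bz^2\overset{d}{=}p\,G(z/q). \tag{6}
$$
This change of scale multiplies slopes by $p/q$ and lengths by $q$. It therefore multiplies both $L$ and $T$ by $p^2/q=a^2q^{2H-1}$. Together with (5), this proves (2). $\square$

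## 5. Proof of the limit of the ratio

Sequences satisfying (1) exist by regular variation. For example, take $d_n=N/n$, where $N$ is the least positive integer with $\sigma_N/N^2\le a/n$. By (2) and the continuous mapping theorem, it remains to prove that $\mathbb T>0$ almost surely.

From now on, $A$ and $B$ are the maxima associated with $G$. If $\mathbb T=0$, then $g=g^0$ almost everywhere, so $\mathbb L=0$. By (3) this forces $A(0)=B(0)$, which means that $G$ attains its global minimum on both closed half-lines. It is therefore enough to show that the minimiser of $G$ is almost surely unique and nonzero.

**It is unique.** We use the differentiability idea of Pimentel [12] and the shift invariance used by Groeneboom [7]. Every minimiser of $G(z)-\lambda z$ is a subgradient at $\lambda$ of the convex function $A\vee B$. So for each path, the minimiser is unique for all but countably many $\lambda$. By Fubini's theorem, it is almost surely unique for some nonrandom $\lambda$. Now
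$$G(z+\lambda/2)-\lambda(z+\lambda/2)=W(z+\lambda/2)+z^2-\lambda^2/4.$$
After subtracting its value at $z=0$, this process has the law of $G$. Hence $G$ almost surely has a unique minimiser.

**It is nonzero.** By (6), the probability that $W(z)+\delta z^2\ge0$ for all $z$ does not depend on $\delta>0$. Letting $\delta\downarrow0$ gives
$$P(0\text{ minimises }G)=P(0\text{ minimises }W).$$
By stationarity of increments, the events $\{k\text{ minimises }W\}$, $k\in\mathbb Z$, all have the same probability. They are pairwise disjoint up to null sets, since $P(W(j)=W(k))=0$ for $j\ne k$. So this probability is $0$.

This completes the proof of Theorem 1. $\square$

**Remark.** The proof of (2) used only three properties of the errors:

- $\sigma_n$ is regularly varying with index $H\in(0,1)$;
- the maximal inequality (4) holds;
- $S(n\,\cdot)/\sigma_n$ converges to a continuous $H$-self-similar process $W$ with stationary increments.

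The ratio needs $P(W(1)=0)=0$ in addition. In particular, $W$ need not be Gaussian. If $\eta$ is random in the short-range regime and $E\eta>0$, then [11, Theorem 1.1] gives all three properties, with $W$ equal to $\sqrt{\eta/E\eta}$ times an independent Brownian motion.

## 6. A by-product: the limit of the ratio has an atom

This section is not needed for Theorem 1. The ratio-based confidence intervals of [2] use quantiles of $\Psi=-\log(\mathbb L/\mathbb T-1)$. Section 3 of Supplement A of [2] leaves open whether $\Psi$ is almost surely finite, and reports simulations suggesting that it is.

For $s\ge0$, subtracting the two formulas in (3) gives
$$
\mathbb L-\mathbb T=4\Big(s\,\frac{A(0)+A(s)}2-\int_0^sA(\lambda)\,d\lambda\Big). \tag{7}
$$
This is four times the error of the trapezoid rule for the convex function $A$. It vanishes exactly when $A$ is affine on $[0,s]$.

**Proposition 5.** *If $H=1/2$, then $P(\mathbb L/\mathbb T=1)>0$. Equivalently, $P(\Psi=\infty)>0$.*

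*Proof.* Here $A$ and $B$ are independent, and $A(0)$ and $B(0)$ have the same law $\mu$. Groeneboom ([7, Theorem 4.1] and [8, Section 2]) showed that the minimiser of $G(z)-\lambda z$ is a pure jump process in $\lambda$, with finitely many jumps in each bounded interval. So $A\vee B$ is almost surely affine on some right neighbourhood of $0$.

By Section 5 and symmetry, the event $A(0)>B(0)$ has probability $1/2$. On this event $A\vee B=A$ on $[0,\infty)$. Also $A$ is strictly increasing there, because $A(0)>B(0)\ge0$ forces $v(0)>0$. Hence, for some nonrandom $\delta>0$, the event
$$F=\{A\text{ is affine on }[0,\delta]\text{ and }A(\delta)>A(0)\}$$
has positive probability.

As for any probability measure on $\mathbb R$, $\mu$-almost every $x$ satisfies $\mu([x,y))>0$ for all $y>x$. Conditioning on $A$ therefore shows that
$$F\cap\{A(0)\le B(0)<A(\delta)\}$$
has positive probability. On this event $B(\delta)\le B(0)<A(\delta)$, so $A-B$ has a zero $s\in[0,\delta]$. Now (7) gives $\mathbb L=\mathbb T$. $\square$
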